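\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\def\Dcal{\mathcal{D}}
\def\Ecal{\mathcal{E}}
\def\Mcal{\mathcal{M}}
\def\Dbb{\mathbb{D}}
\def\Ebb{\mathbb{E}}
\def\Pbb{\mathbb{P}}
\def\Rbb{\mathbb{R}}
\def\Wbb{\mathbb{W}}
\DeclareMathOperator{\dist}{dist}
\let\epsilon\varepsilon

\title{A short proof of the degenerate limit theorem\\ for non-fixed-point diffusions on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Certain finitely ramified fractals carry a family of diffusions indexed by the conductance of a favoured class of edges. Hambly and Yang proved that, as this conductance tends to infinity, the diffusions converge to a diffusion on the fractal obtained by shorting those edges. We give a short, self-contained proof. The limiting energy is defined on the original fractal, and a single Arzel\`a--Ascoli lemma then yields the limit space, the convergence of the resistance metrics and the convergence of the semigroups. The proof needs neither the self-similarity of the limit nor a general convergence theorem for resistance spaces, and it removes the injectivity assumption from the theorem.
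\end{abstract}

\section{Introduction}

Brownian motion on the Sierpinski gasket \cite{BP}, and on other finitely ramified fractals, can be built from a fixed point of a renormalization map acting on finite electrical networks \cite{Barlow,Kigami}. Hattori, Hattori and Watanabe \cite{HHW} found that a backward orbit of this map also produces a diffusion, and Hambly and Kumagai \cite{HK} extended the construction to other nested fractals. On the gasket one gives the base of the triangle conductance $v>1$ and the other two sides conductance $1$. The horizontal edges then become more dominant at each finer level, and the resulting process $X^v$ is called the asymptotically one-dimensional diffusion. It was asked in \cite{HHW} whether it has a small-scale limit.

Hambly and Yang \cite{HY} answered this by letting $v\to\infty$. For a general class of one-parameter families on a fractal $F$, they shorted the dominant edges to obtain a space $F_*$, a projection $p:F\to F_*$ and a diffusion $X^*$ on $F_*$. Their main theorem \cite[Theorem 5.7]{HY} says that $X^v\to X^*$ weakly, in a metric space $\Mcal$ which contains $F_*$ and, for each $v$, a copy of $F$ with its resistance metric. The purpose of this paper is to give a simpler proof of that result, which is Theorem~\ref{thm:main} below.

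For the gasket it has the following consequence. Let $\psi_2$ be the similitude fixing the top corner $a_2$, let $L$ be the base, and write $T_H(X)$ for the first time at which a process $X$ is in $H$.

\begin{thm}[{\cite[Theorem 1.1]{HY}}]\label{thm:sg}
Fix $v>1$. Start $X^v$ at $a_2$ and $X^*$ at $p(a_2)$, and let $L_n=\psi_2^n(L)$. There is a constant $\sigma>0$ such that, as $n\to\infty$,
\[
\Big(\psi_2^{-n}\big(X^v_{((9/2)^{-n}t)\wedge T_{L_n}(X^v)}\big)\Big)_{t\ge0}
\longrightarrow \big(X^*_{(\sigma t)\wedge T_{p(L)}(X^*)}\big)_{t\ge0}
\]
weakly in the Skorokhod space $\Dcal_\Mcal[0,\infty)$. Here the $n$th process is placed in the copy of the gasket whose parameter is the ratio of the two conductances at level $n$.
\end{thm}

Most of the work in \cite{HY} goes into constructing the limit. The space $F_*$ is the completion of a union of shorted finite networks. The contractions and the projection are extended to it, and the fibres of the projection are analysed in order to show that $F_*$ is again a finitely ramified self-similar set. This allows $X^*$ to be defined by the fixed-point theory. Gromov--Hausdorff convergence is proved next, and the convergence of the processes is deduced from a theorem of Croydon \cite{Croydon}, which extends \cite{CHK} and rests on killed Green kernels, local times and hitting time estimates. Hambly and Yang report that their earlier direct argument for the weak convergence took thirty pages.

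Here the order is reversed: the limiting energy comes first, and it is defined on $F$ itself. If $A_n$ and $B_n$ are the energies of the weak and of the dominant edges at level $n$, then the level-$n$ energy of $X^v$ satisfies
\[
\rho_G^n(A_n+vB_n)\ \le\ \Ecal_v^{(n)}\ \le\ e^{K/v}\rho_G^n(A_n+\infty\cdot B_n)
\]
with constants $\rho_G,K$ independent of $n$ and $v$. The lower bound gives compactness in $C(F)$ for functions of bounded energy, and forces their limits to be constant along dominant edges. The upper bound makes each function of finite limiting energy a test function for every $v$. We define $F_*$ by identifying the points which these functions do not separate. Compactness of $F_*$, continuity and surjectivity of $p$, and regularity of the limiting form are then immediate. The same two bounds give uniform convergence of the semigroups, which yields both the finite-dimensional distributions and tightness.

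The setting and the limit objects are those of \cite{HY}, where the limiting forms at each finite level are already viewed as forms on the unshorted vertex set. Shorted networks appear earlier in the work of Sabot \cite{Sabot}. The tools are classical. The chaining in Lemma~\ref{lem:equi} is standard \cite{Barlow,Kigami}, the convergence of minimizers is the usual argument for Mosco convergence \cite{Mosco}, and the passage from resolvents to processes follows the Trotter--Kurtz scheme \cite{EK}. Barret and von Renesse \cite{BR} use convergence of forms to prove averaging onto a quotient space. On resistance spaces, Cao \cite[Section 2]{Cao} combines the Arzel\`a--Ascoli theorem with convergence of minimizers to deduce convergence of resolvents from that of resistance metrics. See also \cite{CJQ} for a route from Mosco convergence to processes on nested fractals, and \cite{Oishi} for rates in Croydon's theorem. What is added here is the observation that the two bounds above let one apply these tools on the fixed space $F$, with no knowledge of the geometry of the limit.

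Section~2 fixes notation and states the textbook results that we use. Section~3 proves the two bounds and constructs $X^v$. Section~4 constructs the limit and checks that it is the one in \cite{HY}. Section~5 proves the main theorem and then Theorem~\ref{thm:sg}. No result of \cite{HY} is used in the proof of the main theorem.

\section{Preliminaries}

\subsection{Self-similar sets and renormalization}

Let $F$ be a compact connected metric space, and let $\psi_1,\dots,\psi_N$ be injective strict contractions of $F$ whose images cover $F$. For a word $w\in\Wbb_n=\{1,\dots,N\}^n$ write $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$, and call $F_w=\psi_w(F)$ an \emph{$n$-complex}. Put
\[
Z=\bigcup_{i\ne j}F_i\cap F_j,\qquad
F^0=\bigcup_{n\ge1}\bigcup_{w\in\Wbb_n}\psi_w^{-1}(Z),\qquad
F^n=\bigcup_{w\in\Wbb_n}\psi_w(F^0),\qquad V=\bigcup_{n\ge0}F^n.
\]
We assume that $F$ is a \emph{generalized p.c.f.s.s.\ set}, which means that its boundary $F^0$ is finite. By the definitions, the sets $F^n$ increase, $V$ is dense, and
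\begin{equation}\label{eq:cells}
F_w\cap F_u\subseteq\psi_w(F^0)\qquad\text{for distinct }w,u\in\Wbb_n.
\end{equation}
In particular $F_w\cap V=\psi_w(V)$. Let $\mu$ be any Borel probability measure of full support on $F$; the Bernoulli measures used in \cite{HY} are examples.

Fix $r_1,\dots,r_N>0$, and put $r_w=r_{w_1}\cdots r_{w_n}$ and $r_{\max}=\max_ir_i$. We write quadratic forms with one argument, and restrict functions without comment. For the energy $Q$ of a network on $F^0$, the replicated form on $F^n$ and the \emph{renormalization map} are
\[
Q_n(f)=\sum_{w\in\Wbb_n}r_w^{-1}Q(f\circ\psi_w),\qquad
\Lambda(Q)(f)=\min\{Q_1(g):g:F^1\to\Rbb,\ g|_{F^0}=f\}.
\]

\subsection{Standard results}

We use the fact that effective resistance on a finite connected network is a metric \cite[Section 2.1]{Kigami}, and the following two theorems.

\begin{thm}[{\cite[Theorems 4.2.3, 7.2.1 and 7.2.2]{FOT}}]\label{thm:fot}
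Let $m$ be a probability measure of full support on a compact metric space $S$. Let $(\Ecal,D)$ be a regular local Dirichlet form on $L^2(m)$, with semigroup $(P_t)$. Suppose that $1\in D\subseteq C(S)$, that $\Ecal(1)=0$, and that $\|f\|_\infty^2\le C(\Ecal(f)+\|f\|_2^2)$ on $D$. Then there is a conservative diffusion $(X,\Pbb^x)_{x\in S}$ such that $x\mapsto\Ebb^xf(X_t)$ is the continuous version of $P_tf$ for all $f\in C(S)$ and $t\ge0$.
\end{thm}

There are no exceptional starting points here, because the norm inequality bounds the capacity of non-empty sets from below.

\begin{thm}[Aldous's criterion {\cite[Theorems 16.10 and 16.11]{Kallenberg}}]\label{thm:aldous}
Let $Y^k,Y$ be c\`adl\`ag processes in a compact metric space $(S,d)$, with $Y^k\to Y$ in finite-dimensional distributions. Suppose that $d(Y^k_{\tau_k},Y^k_{\tau_k+h_k})\to0$ in probability for every bounded sequence of $Y^k$-stopping times $\tau_k$ and all positive constants $h_k\to0$. Then $Y^k\to Y$ weakly in $\Dcal_S[0,\infty)$.
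\end{thm}

We also recall some spectral theory. The $1$-resolvent $U$ of a Dirichlet form is self-adjoint with $0\le U\le1$, and $Uf$ is the unique minimizer of $u\mapsto\Ecal(u)+\|u-f\|_2^2$. We have $P_t=\varphi_t(U)$, where $\varphi_t(s)=e^{t-t/s}$ extends continuously to $[0,1]$. For $f\in D$,
\begin{equation}\label{eq:spectral}
\Ecal(P_tf)\le\Ecal(f),\qquad \|P_tf-P_sf\|_2^2\le|t-s|\,\Ecal(f),
\end{equation}
the second because $(e^{-t\lambda}-e^{-s\lambda})^2\le|t-s|\lambda$ for $\lambda\ge0$.

\section{Non-fixed-point diffusions}

Let $F^0$ be the vertex set of a connected graph in which each edge is either \emph{weak} or \emph{strong}, and at least one is strong. Let $A(f)$ and $B(f)$ be the sums of $(f(x)-f(y))^2$ over the weak and the strong edges $\{x,y\}$ respectively. The images of these edges under the maps $\psi_w$, $w\in\Wbb_n$, are the weak and strong edges of $F^n$. They form a connected graph, by \eqref{eq:cells} and the connectedness of $F$. A \emph{cluster} of $F^n$ is a connected component of the graph on $F^n$ formed by the strong edges alone.

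\begin{ass}\label{ass}
The forms $\Ecal_v^{(0)}=A+vB$, $v>0$, have the following properties.
\begin{enumerate}
\item $\Lambda(A+vB)=\rho(v)^{-1}(A+\alpha(v)B)$ for some $\rho(v),\alpha(v)>0$.
\item $\liminf_{v\to\infty}\rho(v)>r_{\max}$.
\item $F^0$ has more than one cluster.
\item $\alpha(v)/v\to1/\beta$ as $v\to\infty$, for some $\beta\in(1,\infty)$.
\end{enumerate}
\end{ass}

These are the conditions for a \emph{one-parameter iterable family} in \cite{HY}. The third is phrased there as a positive lower bound on the resistance diameter of $F^0$; with a single cluster that diameter would be at most $\#F^0/v$.

Since $\Lambda$ is given by a Schur complement, $\rho$ and $\alpha$ are rational functions. By (4) there is a $v_{\min}\ge0$ such that, on $(v_{\min},\infty)$, the function $\alpha$ is strictly increasing and $\alpha(v)<v$. The inverse iterates $\alpha^{-n}(v)\ge v$ are then defined on this interval. Fix $v_0>v_{\min}$, and for $v\ge v_0$ set
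\[
\rho_n(v)=\prod_{i=1}^n\rho(\alpha^{-i}(v)),\qquad
\Ecal_v^{(n)}=\rho_n(v)\big(A_n+\alpha^{-n}(v)B_n\big).
\]
By \eqref{eq:cells} we may minimize in each $n$-complex separately, so (1) gives
\begin{equation}\label{eq:trace}
\Ecal_v^{(n)}(f)=\min\{\Ecal_v^{(n+1)}(g):g|_{F^n}=f\}.
\end{equation}

\begin{lem}\label{lem:rho}
The function $\rho$ is non-increasing, with limit $\rho_G>r_{\max}$. There is a constant $K$ such that $\rho_G^n\le\rho_n(v)\le e^{K/v}\rho_G^n$ for all $n\ge0$ and $v\ge v_0$.
\end{lem}

\begin{proof}
Let $f$ be the indicator of a cluster of $F^0$, so that $B(f)=0<A(f)$. Then $A(f)/\rho(v)=\min\{A_1(g)+vB_1(g):g|_{F^0}=f\}$, which is non-decreasing in $v$. Together with (2), this proves the first claim and the lower bound.

As $\rho$ is rational, $\rho(v)/\rho_G\le1+K'/v$ on $[v_0,\infty)$ for some $K'$. By continuity and (4), $\alpha(v)\le v/b$ on $[v_0,\infty)$ for some $b>1$, so $\alpha^{-i}(v)\ge b^iv$. Hence $\rho_n(v)/\rho_G^n\le\exp(K'v^{-1}\sum_{i\ge1}b^{-i})$.
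\end{proof}

We now allow $v=\infty$, by setting $\Ecal_\infty^{(n)}=\rho_G^n(A_n+\infty\cdot B_n)$ with $\infty\cdot0=0$. This form is finite exactly on the functions which are constant on each cluster of $F^n$. Lemma~\ref{lem:rho} gives
\begin{equation}\label{eq:sandwich}
\rho_G^n(A_n+vB_n)\le\Ecal_v^{(n)}\le e^{K/v}\Ecal_\infty^{(n)},\qquad v_0\le v\le\infty.
\end{equation}
In particular $\Ecal_v^{(n)}(f)\to\Ecal_\infty^{(n)}(f)$ as $v\to\infty$. By \eqref{eq:trace}, $\Ecal_v^{(n)}(f)$ is non-decreasing in $n$ for finite $v$, and therefore also for $v=\infty$. For $v_0\le v\le\infty$ define
\begin{gather*}
\Ecal_v(f)=\sup_n\Ecal_v^{(n)}(f),\qquad D_v=\{f\in C(F):\Ecal_v(f)<\infty\},\\
R_v(x,y)=\sup\{|f(x)-f(y)|^2:f\in D_v,\ \Ecal_v(f)\le1\}.
\end{gather*}
Put $q=r_{\max}/\rho_G<1$. Let $\delta_n>0$ be the least distance between two disjoint $n$-complexes, with $\delta_n=\infty$ if there is no such pair. Thus $\delta_0=\infty$.

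\begin{lem}\label{lem:equi}
There is a constant $C$ such that, for all $v\in[v_0,\infty]$, $n\ge0$ and $f:V\to\Rbb$,
\[
|f(x)-f(y)|\le Cq^{n/2}\Ecal_v(f)^{1/2}\qquad\text{whenever }\dist(x,y)<\delta_n.
\]
Hence every $f$ with $\Ecal_v(f)<\infty$ extends continuously to $F$, and the bound holds on $F$.
\end{lem}

\begin{proof}
By homogeneity we may suppose that $\Ecal_v(f)\le1$ and prove the bound $Cq^{n/2}$. For $w\in\Wbb_n$ the set $\psi_w(F^1)$ is connected by edges of $F^{n+1}$, and by \eqref{eq:sandwich} the squared increment of $f$ along each is at most $q^{n+1}/\min(1,v_0)$. So the oscillation of $f$ on $\psi_w(F^1)$ is at most $C_1q^{n/2}$.

Any point of $F_w\cap V$ is the last term of a chain $\psi_w(a),\psi_{wi_1}(a),\dots,\psi_{wi_1\dots i_k}(a)$ with $a\in F^0$. Consecutive terms lie in $\psi_{wi_1\dots i_j}(F^1)$, for $j=0,\dots,k-1$ in turn. Summing a geometric series, the oscillation of $f$ on $F_w\cap V$ is at most $C_2q^{n/2}$. Finally, points closer than $\delta_n$ lie in one $n$-complex or in two which meet, and by \eqref{eq:cells} they meet in a point of $V$.
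\end{proof}

Taking $n=0$ gives $R_v\le C^2$ and
\begin{equation}\label{eq:sup}
\|f\|_\infty\le\min_F|f|+C\Ecal_v(f)^{1/2}\le\|f\|_2+C\Ecal_v(f)^{1/2},\qquad f\in D_v.
\end{equation}

\begin{defn}
A \emph{harmonic extension} of $f:F^n\to\Rbb$ in $D_v$ is an extension $h\in D_v$ with $\Ecal_v(h)=\Ecal_v^{(n)}(f)$, such that $h$ is constant on every $n$-complex $F_w$ for which $f$ is constant on $\psi_w(F^0)$.
\end{defn}

For finite $v$, every $f$ has a harmonic extension: take the minimizer in \eqref{eq:trace} level by level, and then apply Lemma~\ref{lem:equi}.

\begin{prop}\label{prop:form}
For $v_0\le v<\infty$, the form $(\Ecal_v,D_v)$ on $L^2(\mu)$ satisfies the hypotheses of Theorem~\ref{thm:fot}, and $R_v$ is a metric inducing the topology of $F$.
\end{prop}

\begin{proof}
Distinct points lie in disjoint $n$-complexes for large $n$, so harmonic extensions separate points. The Markov property and the inequality $\Ecal_v(fg)^{1/2}\le\|f\|_\infty\Ecal_v(g)^{1/2}+\|g\|_\infty\Ecal_v(f)^{1/2}$ are inherited from the finite networks. Thus $D_v$ is an algebra containing the constants, and it is dense in $C(F)$ by the Stone--Weierstrass theorem. As a supremum of continuous forms, $\Ecal_v$ is lower semicontinuous on $C(F)$. With \eqref{eq:sup}, this shows that it is closed. It is local because, for large $n$, no $n$-complex meets both of two given disjoint compact sets.

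By Lemma~\ref{lem:equi}, $R_v$ is continuous on $F\times F$. By harmonic extension, its restriction to $F^n$ is the effective resistance of $\Ecal_v^{(n)}$, so it satisfies the triangle inequality. Since $D_v$ separates points, $R_v$ is a continuous metric on a compact space, and hence induces its topology.
\end{proof}

The associated process $X^v$ is the \emph{non-fixed-point diffusion} with parameter $v$.

\section{Construction of the limit space}

\subsection{Compactness}

\begin{lem}\label{lem:compact}
Let $v_k\to\infty$ and $f_k\in D_{v_k}$, with $\Ecal_{v_k}(f_k)$ and $\min_F|f_k|$ bounded. Then a subsequence of $(f_k)$ converges uniformly to some $f\in D_\infty$, and $\Ecal_\infty(f)\le\liminf\Ecal_{v_k}(f_k)$ along this subsequence.
\end{lem}

\begin{proof}
The subsequence exists by Lemma~\ref{lem:equi}, \eqref{eq:sup} and the Arzel\`a--Ascoli theorem. For fixed $n$ and $s<\infty$, the lower bound in \eqref{eq:sandwich} gives
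\[
\rho_G^n(A_n+sB_n)(f)=\lim\rho_G^n(A_n+sB_n)(f_k)\le\liminf\Ecal_{v_k}(f_k).
\]
Take the supremum over $s$ and $n$.
\end{proof}

\begin{cor}\label{cor:ext}
Every $f:F^n\to\Rbb$ which is constant on clusters has a harmonic extension in $D_\infty$.
\end{cor}

\begin{proof}
The harmonic extensions of $f$ in $D_v$ have energies $\Ecal_v^{(n)}(f)\to\Ecal_\infty^{(n)}(f)$. Lemma~\ref{lem:compact} gives a uniform limit $h$ of these with $\Ecal_\infty(h)\le\Ecal_\infty^{(n)}(f)$. The reverse inequality holds for any extension, and constancy on a complex passes to the limit.
\end{proof}

\begin{cor}\label{cor:res}
As $v\to\infty$, $R_v\to R_\infty$ uniformly on $F\times F$.
\end{cor}

\begin{proof}
By \eqref{eq:sandwich}, $R_\infty\le e^{K/v}R_v\le R_v+C^2(e^{K/v}-1)$. For the other direction, take any $v_k\to\infty$ and $x_k,y_k\in F$. Choose $f_k$ with $\Ecal_{v_k}(f_k)\le1$, $f_k(y_k)=0$ and $f_k(x_k)^2\ge R_{v_k}(x_k,y_k)-1/k$. Along a subsequence, $f_k\to f$ uniformly with $\Ecal_\infty(f)\le1$, and then
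\[
R_{v_k}(x_k,y_k)\le|f(x_k)-f(y_k)|^2+o(1)\le R_\infty(x_k,y_k)+o(1).\qedhere
\]
\end{proof}

\subsection{The projection map and the limit process}

By Corollary~\ref{cor:res}, $R_\infty$ is a continuous pseudometric on $F$.

\begin{defn}
Let $(F_*,d)$ be the metric space obtained from $(F,R_\infty)$ by identifying points at distance zero, and let $p:F\to F_*$ be the quotient map. Put
\[
\nu=\mu\circ p^{-1},\qquad \Ecal_*(g)=\Ecal_\infty(g\circ p),\qquad D_*=\{g\in C(F_*):\Ecal_*(g)<\infty\}.
\]
\end{defn}

The map $p$ is continuous and onto, so $F_*$ is compact and $\nu$ has full support. Every $f\in D_\infty$ satisfies $|f(x)-f(y)|^2\le\Ecal_\infty(f)\,d(p(x),p(y))$, so $D_\infty=\{g\circ p:g\in D_*\}$. By the definition of $R_\infty$, the space $D_*$ separates the points of $F_*$. The rest of the first paragraph of the proof of Proposition~\ref{prop:form} now applies unchanged, and shows that $(\Ecal_*,D_*)$ on $L^2(\nu)$ satisfies the hypotheses of Theorem~\ref{thm:fot}. Let $X^*$ be its diffusion.

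These are the objects of \cite[Section 4]{HY}. There, $H^n$ is the network whose vertices are the clusters of $F^n$ and whose energy is $\rho_G^nA_n$. The limit space is the completion of $\bigcup_nH^n$ in the effective resistance metric, the projection is the continuous extension of the map sending a vertex to its cluster, and the measure is the image of $\mu$. The form is the supremum of the energies of the $H^n$, taken on continuous functions. Now by Corollary~\ref{cor:ext}, for $x,y\in F^n$ the number $R_\infty(x,y)$ is the effective resistance in $H^n$ between the clusters of $x$ and $y$. So $p(F^n)$ is an isometric copy of $H^n$, and the compact space $F_*$ is the completion of its dense subset $\bigcup_np(F^n)$. Under this identification the projections, measures and forms agree by their definitions. Hence so do the diffusions.

\subsection{Self-similarity of the limit}

This subsection is not used later. It recovers the description of $X^*$ in \cite{HY} as a fixed-point diffusion, which is the only purpose for which their remaining assumption is needed. That assumption, called \emph{$\Dbb$-injectivity}, says that $x,y\in F^n$ share a cluster whenever $\psi_i(x)$ and $\psi_i(y)$ share a cluster of $F^{n+1}$.

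\begin{prop}
There are contractions $\phi_i$ of $F_*$ with $\phi_i\circ p=p\circ\psi_i$. Under $\Dbb$-injectivity they make $F_*$ a generalized p.c.f.s.s.\ set with boundary $p(F^0)$, and the energy of $H^0$ is an eigenvector of its renormalization map with eigenvalue $\rho_G^{-1}$.
\end{prop}

\begin{proof}
The identity $\Ecal_\infty^{(n+1)}(f)=\rho_G\sum_ir_i^{-1}\Ecal_\infty^{(n)}(f\circ\psi_i)$ gives $\Ecal_\infty(f\circ\psi_i)\le q\Ecal_\infty(f)$. Hence $R_\infty(\psi_i(x),\psi_i(y))\le qR_\infty(x,y)$, which defines $\phi_i$.

Suppose that $p(\psi_i(x))=p(\psi_j(y))$, and choose $w,u\in\Wbb_n$ with $x\in F_w$ and $y\in F_u$. Some cluster of $F^{n+1}$ meets both $\psi_{iw}(F^0)$ and $\psi_{ju}(F^0)$, since otherwise Corollary~\ref{cor:ext} gives a function in $D_\infty$ equal to $0$ on $F_{iw}$ and $1$ on $F_{ju}$. Thus there are $x_n,y_n\in F^n$, tending to $x,y$, such that $\psi_i(x_n)$ and $\psi_j(y_n)$ are joined by a path of strong edges. If $i=j$, then $\Dbb$-injectivity gives $p(x_n)=p(y_n)$, and so $p(x)=p(y)$. Hence $\phi_i$ is injective. If $i\ne j$, the path visits $\psi_i(F^0)$ by \eqref{eq:cells}. By injectivity $p(x_n)$ lies in the finite set $p(F^0)$, and so does $p(x)$.

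Writing $Z_*=\bigcup_{i\ne j}\phi_i(F_*)\cap\phi_j(F_*)$, we have shown that $\phi_i^{-1}(Z_*)\subseteq p(F^0)$. As $p(F^0)\subseteq\bigcup_j\phi_j(p(F^0))$, this and injectivity give $\phi_i^{-1}(p(F^0))\subseteq p(F^0)$. So the boundary of $F_*$ is contained in $p(F^0)$, and equality follows from $p(Z)\subseteq Z_*$. The last claim is Corollary~\ref{cor:ext} for $n=0$, combined with the first identity of this proof.
\end{proof}

\section{Convergence of processes}

\subsection{The ambient space}

Let $\Mcal=F_*\sqcup(F\times[v_0,\infty))$, and regard $X^v$ as a process in $F\times\{v\}$.

\begin{defn}
An extension of $d$ to a metric on $\Mcal$ is \emph{admissible} if it equals $R_v$ on each $F\times\{v\}$, and $d((z,v),p(z))\to0$ as $v\to\infty$ for every $z\in V$.
\end{defn}

By Corollary~\ref{cor:res}, an admissible metric is induced by the Kuratowski embedding of $\Mcal$ into $C(F)\times\Rbb$,
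\[
(x,v)\mapsto(R_v(x,\cdot),1/v),\qquad p(x)\mapsto(R_\infty(x,\cdot),0).
\]
The metric of \cite[Definition 5.4]{HY} is also admissible. By definition it puts $(z,v)$ at distance $c/(2(k+1))$ from $p(z)$ for $z\in F^{n_k}$, where $c$ is a constant and both $k$ and $n_k$ tend to infinity with $v$.

For every admissible metric,
\begin{equation}\label{eq:close}
\epsilon_v:=\sup_{x\in F}d((x,v),p(x))\to0\qquad\text{as }v\to\infty.
\end{equation}
Indeed, comparing $x$ with a point of a finite $\delta_n$-net in $V$ and using Lemma~\ref{lem:equi} gives $\limsup_v\epsilon_v\le2C^2q^n$ for every $n$.

\subsection{Convergence}

Write $P_t^v,U_v$ and $P_t^*,U_*$ for the semigroups and $1$-resolvents of $X^v$ and $X^*$. The map $Jg=g\circ p$ is an isometry from $L^2(\nu)$ into $L^2(\mu)$, and from $C(F_*)$ into $C(F)$.

\begin{prop}\label{prop:semi}
Let $v_k\to\infty$ and $t_k\to t\in[0,\infty)$. Then $P^{v_k}_{t_k}Jg\to JP_t^*g$ uniformly on $F$, for every $g\in C(F_*)$.
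\end{prop}

\begin{proof}
First let $g\in L^2(\nu)$ and $u_k=U_{v_k}Jg$. By minimality and the upper bound in \eqref{eq:sandwich},
\[
\Ecal_{v_k}(u_k)+\|u_k-Jg\|_2^2\le e^{K/v_k}\Ecal_*(h)+\|h-g\|_2^2\qquad\text{for all }h\in D_*.
\]
Taking $h=0$ shows that Lemma~\ref{lem:compact} applies to any subsequence of $(u_k)$. The limit that it provides is $Ju$ for some $u\in D_*$, and $\Ecal_*(u)+\|u-g\|_2^2\le\Ecal_*(h)+\|h-g\|_2^2$ for all $h\in D_*$. So $u=U_*g$, and therefore $U_{v_k}Jg\to JU_*g$ in $L^2(\mu)$.

The resolvents are contractions, so by induction $\varphi(U_{v_k})Jg\to J\varphi(U_*)g$ in $L^2(\mu)$ for every polynomial $\varphi$. By the Weierstrass and spectral theorems this extends to all $\varphi\in C[0,1]$. Taking $\varphi=\varphi_t$ gives $P_t^{v_k}Jg\to JP_t^*g$ in $L^2(\mu)$.

Now let $g\in D_*$, so that $\Ecal_{v_k}(Jg)\le e^{K/v_0}\Ecal_*(g)$. By \eqref{eq:spectral}, the functions $P_{t_k}^{v_k}Jg$ have bounded $\Ecal_{v_k}$-energy and also tend to $JP_t^*g$ in $L^2(\mu)$. By Lemma~\ref{lem:compact} they converge uniformly. The general case follows because $D_*$ is dense in $C(F_*)$ and the semigroups contract the supremum norm.
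\end{proof}

The following contains \cite[Theorem 5.7]{HY}, in which $p(x_v)=x$ for all $v$.

\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{ass} holds, and give $\Mcal$ any admissible metric. Let $x\in F_*$, and let $x_v\in F$ satisfy $p(x_v)\to x$. Then, as $v\to\infty$,
\[
(X^v,\Pbb^{x_v})\longrightarrow(X^*,\Pbb^x)\qquad\text{weakly in }\Dcal_\Mcal[0,\infty).
\]
\end{thm}

\begin{proof}
Let $v_k\to\infty$ and $Y^k=p(X^{v_k})$. By \eqref{eq:close}, $\sup_td(X_t^{v_k},Y_t^k)\le\epsilon_{v_k}\to0$. It is therefore enough to prove that $Y^k\to X^*$ in $\Dcal_{F_*}[0,\infty)$, and we check the two conditions of Theorem~\ref{thm:aldous}.

For $0\le s_1<\dots<s_m$ and $g_1,\dots,g_m\in C(F_*)$, the Markov property of $X^{v_k}$ gives
\[
\Ebb^z\prod_{i=1}^mg_i(Y^k_{s_i})
=P^{v_k}_{s_1}\Big(Jg_1\cdot P^{v_k}_{s_2-s_1}\big(Jg_2\cdots P^{v_k}_{s_m-s_{m-1}}Jg_m\big)\Big)(z).
\]
Apply Proposition~\ref{prop:semi} $m$ times, starting from the innermost term. The right-hand side converges, uniformly in $z\in F$, to $\Ebb^{p(z)}\prod_ig_i(X^*_{s_i})$, which is a continuous function of $p(z)$. So the finite-dimensional distributions converge.

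Next let $h_k\to0$. By Proposition~\ref{prop:semi} with $t=0$, $\|P^{v_k}_{h_k}Jg-Jg\|_\infty\to0$ for each $g\in C(F_*)$. As the operators are contractions, this holds uniformly over the compact family $\{d(y,\cdot):y\in F_*\}$. Evaluating at $z$ with $y=p(z)$ gives
\[
\eta_k:=\sup_{z\in F}\Ebb^z\,d\big(p(z),Y^k_{h_k}\big)\to0.
\]
A stopping time $\tau_k$ of $Y^k$ is also one of $X^{v_k}$, so the strong Markov property of $X^{v_k}$ gives $\Ebb\,d(Y^k_{\tau_k},Y^k_{\tau_k+h_k})\le\eta_k\to0$.
\end{proof}

\subsection{The Sierpinski gasket}

Let $F$ be the gasket with corners $a_1,a_2,a_3$, let $r_i=1$, and let $\mu$ be the Bernoulli measure with equal weights. The edge $\{a_1,a_3\}$ is strong and the other two are weak. The form $\Lambda(A+vB)$ is invariant under reflection, so it is a combination of $A$ and $B$. Minimizing over the three midpoints with boundary values $(0,1,0)$ and $(1,0,-1)$ gives
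\[
\frac2{\rho(v)}=\frac{2(2v+1)}{3v+2},\qquad \frac{2+4\alpha(v)}{\rho(v)}=\frac{2(2v+1)(v+2)}{2v+3}.
\]
Thus $\rho(v)=(3v+2)/(2v+1)$ and $\alpha(v)=(3v^2+6v+1)/(4v+6)$, as in \cite{HY}. Assumption~\ref{ass} holds, with $\rho_G=3/2$, $\beta=4/3$ and $v_{\min}=1$. The points of $L\cap V$ are joined by strong edges, so $p(L)$ is the single point $p(a_1)$.

To handle the stopping we need two more standard facts. The Dirichlet form of $X^v$ killed on leaving an open set is the restriction of $\Ecal_v$ to functions vanishing outside that set \cite[Theorem 4.4.2]{FOT}. The commute time identity for compact resistance spaces states that $\Ebb^yT_z(X^v)+\Ebb^zT_y(X^v)=R_v(y,z)\mu(F)$; see \cite[Section 2.1]{Croydon}.

\begin{proof}[Proof of Theorem~\ref{thm:sg}]
Put $v_n=\alpha^{-n}(v)$ and $\sigma_n=\rho_n(v)/\rho_G^n$. Then $v_n\to\infty$, and by Lemma~\ref{lem:rho} the numbers $\sigma_n$ increase to a limit $\sigma\in[1,\infty)$. For continuous $f$ vanishing outside the open set $\psi_2^n(F\setminus L)$,
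\[
\Ecal_v(f)=\rho_n(v)\,\Ecal_{v_n}(f\circ\psi_2^n),\qquad \|f\|_2^2=3^{-n}\|f\circ\psi_2^n\|_2^2.
\]
So until it hits $L$, the process $\psi_2^{-n}(X^v)$ is a copy of $X^{v_n}$ speeded up by the factor $3^n\rho_n(v)=(9/2)^n\sigma_n$. By continuity of paths, the $n$th process in the theorem has the law of $(X^{v_n}_{(\sigma_nt)\wedge S_n})_{t\ge0}$, where $S_n=T_L(X^{v_n})$ and $X_0^{v_n}=a_2$.

By Theorem~\ref{thm:main} and Skorokhod's representation theorem, we may assume that $X^{v_n}\to X^*$ locally uniformly, almost surely. It remains to show that $S_n\to S:=T_{p(L)}(X^*)$ in probability. Local uniform convergence and \eqref{eq:close} give $\liminf S_n\ge S$. Since $\Ebb S_n\le R_{v_n}(a_2,a_1)\le C^2$, Fatou's lemma shows that $S<\infty$ almost surely. Let $S_n^\epsilon$ be the first time at which $R_{v_n}(X^{v_n}_t,a_1)\le\epsilon$. Both $X_S^{v_n}$ and $(a_1,v_n)$ tend to $p(a_1)$ in $\Mcal$, so $S_n^\epsilon\le S$ for all large $n$. By the strong Markov property and the commute time identity, $\Ebb(S_n-S_n^\epsilon)^+\le\epsilon$. Hence $\limsup_n\Pbb(S_n>S+\gamma)\le\epsilon/\gamma$ for all $\epsilon,\gamma>0$, and we let $\epsilon\to0$.
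\end{proof}

\begin{rem}
We close with two comments.
\begin{enumerate}
\item Theorem~\ref{thm:main} does not require $\Dbb$-injectivity, and $\mu$ need not be a Bernoulli measure. The Gromov--Hausdorff convergence of $(F,R_v)$ to $(F_*,d)$ proved in \cite{HY} is contained in \eqref{eq:close}.
\item With $c(v)=\lim_n\rho_n(v)/\rho_G^n$, the forms $c(v)^{-1}\Ecal_v=\lim_n\rho_G^n(A_n+\alpha^{-n}(v)B_n)$ increase to $\Ecal_\infty$ as $v\to\infty$. The convergence of resolvents in Proposition~\ref{prop:semi} can therefore also be seen as a case of monotone convergence of closed forms to a limit which need not be densely defined \cite{Simon}.
\end{enumerate}
\end{rem}

\end{document}
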